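\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title[The inverse spherical piston problem]{A Short Proof of Global Solvability for the Inverse Spherical Piston Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sphere expanding into a gas at rest drives a shock ahead of it. Hu, Li and Zhang showed that, for small initial density, the piston and the flow can be recovered for all time from a prescribed shock whose speed may vary widely. We give a short, self-contained proof of their theorem. After one change of variables, a single application of the classical local existence theorem produces the flow in a layer along the entire shock. The piston is then a level set of the mass function inside this layer. The proof uses no self-similar solution and no continuation argument. It also gives more: the shock need not be straight near the origin, and the bound on its acceleration need not tend to zero with the density.
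\end{abstract}

\maketitle

\section{Introduction}

The motion of a piston into a gas at rest is one of the classical problems of gas dynamics \cite{CF}. A sphere expanding at constant speed generates a self-similar flow, which was computed by Taylor \cite{Taylor} and constructed rigorously by Chen \cite{Chen}. For the direct problem, in which the piston is prescribed, see \cite{CWZ,ZYZ} for perturbations of self-similar flows and \cite{HLZ1d} for large variations of the piston speed in one dimension.

This paper concerns the inverse problem, in which the shock is prescribed. The gas is isentropic, with pressure $p=\rho^\gamma$, $\gamma>1$, and is initially at rest with constant density $\rho_\infty>0$. Write $\R^+=(0,\infty)$. We are given the shock
\[
\mathsf S=\{(r,t): r=s(t),\ t>0\},\qquad s\in C^2(\R^+),\quad s(0+)=0 .
\]
We look for a piston $\mathsf P=\{r=b(t),\ t>0\}$, with $0<b<s$, and for a density $\rho$ and a radial velocity $v$ in $\Omega=\{b(t)<r<s(t),\ t>0\}$. They must satisfy the spherically symmetric Euler equations
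\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\rho_t+(\rho v)_r+\frac{2\rho v}{r}=0,\\
&(\rho v)_t+(\rho v^2+\rho^\gamma)_r+\frac{2\rho v^2}{r}=0
\end{aligned}
\right.\qquad\text{in }\Omega,
\end{equation}
the boundary condition
\begin{equation}\label{piston}
b'(t)=v(b(t),t)\qquad\text{on }\mathsf P,
\end{equation}
and the Rankine--Hugoniot and entropy conditions
\begin{equation}\label{RH}
(\rho-\rho_\infty)s'=\rho v,\qquad
\rho vs'=\rho v^2+\rho^\gamma-\rho_\infty^\gamma,\qquad
\rho>\rho_\infty\qquad\text{on }\mathsf S .
\end{equation}

In one dimension, the inverse piston problem for nearly straight shocks was solved by Li and Wang \cite{LW} and Wang \cite{Wang} in the class of piecewise smooth flows. Chen, Li, Pu and Zhang \cite{CLPZ} treated Lipschitz shocks. The analogous problems for steady flow past wedges and cones are studied in \cite{LZ,HLZcone,LQ}.

The closest work is that of Hu, Li and Zhang \cite[Theorem 1.1]{HLZ}. For $\gamma\in(1,3)$ and any positive $\kappa_1,\dots,\kappa_4,\varpi_0$, they prove that \eqref{euler}--\eqref{RH} has a global solution $b\in C^2(\R^+)$, $(\rho,v)\in C^1(\Omega)$, provided that $\rho_\infty$ is below a threshold depending on these constants and
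\begin{gather*}
\text{(A1)}\ \ \kappa_1<s'<\kappa_2,\qquad
\text{(A2)}\ \ s''=0\text{ on }(0,\kappa_3),\\
\text{(A3)}\ \ \sup_{t>0}|ts''(t)|<\kappa_4\rho_\infty^{\varpi_0}.
\end{gather*}
Their proof starts from the self-similar flow near the origin and derives asymptotic estimates for it. It then confines the characteristics to short time intervals, closes a $C^1$ bootstrap in powers of $\rho_\infty$, and continues the flow and the free boundary together in time.

We replace these steps by two observations. Throughout,
\begin{equation}\label{delta}
\delta:=\rho_\infty^{\frac{\gamma-1}{2\gamma}},
\end{equation}
and $\eta$ is a small constant that bounds $|ss''/s'|$.

\textbf{(1)} \emph{In the right units, the problem is local.} Behind the shock the sound speed is of order $\delta$. The shock speed changes by at most $\delta$ while $\log s$ changes by $\theta=\delta/\eta$. In that time, sound travels a distance of order $\delta\theta s$ relative to the gas. We therefore measure $\log s$ in units of $\theta$, and depth behind the shock in units of $\delta\theta s$. With depth as the evolution variable, we obtain a Cauchy problem on the whole line, with bounds independent of $\rho_\infty$ and $\eta$. The origin $t=0$ has moved to infinity, and the loss of strict hyperbolicity as $\rho_\infty\to0$ has been scaled out. Local existence gives a flow down to a fixed depth $h$.

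\textbf{(2)} \emph{The piston need not be constructed together with the flow.} The layer of depth $h$ has relative thickness $\delta^2h/\eta$, and the gas in it is compressed by a factor of order $\delta^{-2}$. For small $\eta$ it thus holds more mass than the shock has swept up. The piston is the curve at which the mass, counted from the shock, equals the swept mass.

The ingredients have precedents. Solving inward from the prescribed shock is the usual approach to these problems \cite{LW,CLPZ,HLZ}. The orders of magnitude $\delta$ and $\delta^2$, and the short crossing time of sound, are identified in \cite{HLZ}. Stretching a thin shock layer is classical in hypersonic theory \cite{Chernyi}, and a scaling argument is used for cones in \cite{HLZcone}. For wedges, Li and Zhang \cite{LZ} use conservation of mass to bound the length of characteristics, and Li and Qian \cite{LQ} compare a mass bound with a non-degeneracy threshold, which is close in spirit to (2). What we add is the scaling in (1), which reduces the global theorem to local existence.

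Our result is the following.

\begin{theorem}\label{main}
Let $\gamma>1$ and $0<\kappa_1<\kappa_2$. There is $\epsilon_0>0$, depending only on $\gamma,\kappa_1,\kappa_2$, such that if
\begin{equation}\label{hyp}
0<\rho_\infty\le\epsilon_0,\qquad \kappa_1\le s'(t)\le\kappa_2,\qquad |ts''(t)|\le\epsilon_0\qquad(t>0),
\end{equation}
then problem \eqref{euler}--\eqref{RH} has a global solution with $b\in C^2(\R^+)$, $0<b<s$, and $(\rho,v)\in C^1(\Omega\cup\mathsf P\cup\mathsf S)$.
\end{theorem}

If $\rho_\infty<\min\{\epsilon_0,(\epsilon_0/\kappa_4)^{1/\varpi_0}\}$, then (A1) and (A3) imply \eqref{hyp}. Hence Theorem \ref{main} contains \cite[Theorem 1.1]{HLZ}, and (A2) is not needed.

Section 2 recalls the classical local existence theorem, with a proof, so that no outside result is used beyond calculus and ordinary differential equations. Section 3 computes the state on the shock. Section 4 proves Theorem \ref{main}.

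\section{Local existence for diagonal systems}

The following lemma is the classical $C^1$ existence theorem \cite{Douglis,HW}, \cite[Chapter 1]{LY}. We include the standard iteration to make visible that the existence width depends on the derivative of the data but not on their size. A reader who knows this may pass to Section 3. Vectors $W=(W_+,W_-)$ carry the maximum norm.

\begin{lemma}\label{local}
Let $\mu>0$ and $M\ge1$, and put $L=M+4M^2$ and $h=\min\{\mu,\frac14\}/L$. Let $\overline W\in C^1(\R;\R^2)$ satisfy $|\overline W'|\le M$, and let $\Lambda_\pm,F_\pm$ be $C^1$ functions near
\[
\mathcal T=\{(x,z,W):\ 0\le x\le\mu,\ z\in\R,\ |W-\overline W(z)|\le\mu\}.
\]
Suppose that $\Lambda_\pm,F_\pm$ and their first derivatives in $z,W_+,W_-$ are bounded by $M$ on $\mathcal T$. Then the problem
\begin{equation}\label{cauchy}
\partial_xW_\pm+\Lambda_\pm(x,z,W)\,\partial_zW_\pm=F_\pm(x,z,W),\qquad W(0,z)=\overline W(z),
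\end{equation}
has a $C^1$ solution on $\Sigma=[0,h]\times\R$ whose graph lies in $\mathcal T$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} (Iteration). Let $\mathcal V$ be the set of $V\in C^1(\Sigma;\R^2)$ with $|V-\overline W|\le\mu$ and $|V_z|\le2M$. For $V\in\mathcal V$ and $i\in\{+,-\}$, put $\ell_i=\Lambda_i(x,z,V)$ and $f_i=F_i(x,z,V)$. These functions of $(x,z)$ are bounded by $M$, and their $z$-derivatives are bounded by $L$.

Let $\Phi V$ be the $C^1$ solution of the linear problem $\partial_xW_i+\ell_i\partial_zW_i=f_i$, $W(0,\cdot)=\overline W$. If $\zeta'(\xi)=\ell_i(\xi,\zeta(\xi))$ and $\zeta(x)=z$, then
\begin{align}
(\Phi V)_i(x,z)&=\overline W_i(\zeta(0))+\int_0^xf_i(\xi,\zeta(\xi))\,\dif\xi,\label{rep0}\\
\partial_z(\Phi V)_i(x,z)&=\overline W_i'(\zeta(0))J(0)+\int_0^x\partial_zf_i(\xi,\zeta(\xi))J(\xi)\,\dif\xi,\label{rep1}
\end{align}
where $J(\xi)=\exp\big(-\int_\xi^x\partial_z\ell_i(y,\zeta(y))\,\dif y\big)\le e^{Lh}<2$. Hence
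\[
|\Phi V-\overline W|\le(M^2+M)h\le\mu,\qquad
|\partial_z\Phi V|\le(M+Lh)e^{Lh}\le2M,
\]
so $\Phi$ maps $\mathcal V$ into itself.

For a second element $\tilde V\in\mathcal V$, the difference $\Phi V-\Phi\tilde V$ vanishes at $x=0$ and satisfies
\[
(\partial_x+\ell_i\partial_z)(\Phi V-\Phi\tilde V)_i=f_i-\tilde f_i-(\ell_i-\tilde\ell_i)\,\partial_z(\Phi\tilde V)_i .
\]
Thus $\|\Phi V-\Phi\tilde V\|_\infty\le(2M+4M^2)h\|V-\tilde V\|_\infty\le\frac12\|V-\tilde V\|_\infty$. The iterates $W^n=\Phi^n\overline W$ therefore converge uniformly to some $W$ with graph in $\mathcal T$.

\textbf{Step 2:} (Convergence of the derivatives). Let $\omega\le4M$ be the supremum of
\[
\limsup_{j\to\infty}\big|W_z^{n_j}(X_j)-W_z^{k_j}(Y_j)\big|
\]
over all $n_j,k_j\to\infty$ and all sequences $X_j,Y_j\in\Sigma$ with a common limit. Fix such sequences. Apply \eqref{rep1} with $V=W^{n_j-1}$ at $X_j$, and with $V=W^{k_j-1}$ at $Y_j$. For any quantity $g$ in \eqref{rep1}, let $[g]$ be the upper limit of the absolute difference of its two values.

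The coefficients $\ell_i$ converge uniformly and are $L$-Lipschitz in $z$. By Gr\"onwall's inequality, the two characteristics converge to the same curve. So $[\overline W_i'(\zeta(0))]=0$. Moreover, in $\partial_z\ell_i=\partial_z\Lambda_i+\nabla_W\Lambda_i\cdot V_z$ and in the same formula for $\partial_zf_i$, the two values of every factor other than $V_z$ have a common limit. Hence $[\partial_z\ell_i]\le2M\omega$ and $[\partial_zf_i]\le2M\omega$ for each $\xi$. All integrands are bounded, so Fatou's lemma gives first $[J]\le4Mh\omega$ and then
\[
[\partial_z(\Phi V)_i]\le 4M^2h\omega+h\,(4M\omega+4LMh\omega)\le9M^2h\,\omega\le\tfrac9{16}\,\omega .
\]
Taking the supremum, we find $\omega=0$. It follows that $W^n_z$ is uniformly Cauchy on compact sets, and by the linear equations so is $W_x^n$. Thus $W\in C^1(\Sigma)$, and $W$ solves \eqref{cauchy}.
\end{proof}

\section{The state on the shock}

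From now on, a \emph{constant} is a positive number depending only on $\gamma,\kappa_1,\kappa_2$. Let $c=\sqrt\gamma\,\rho^{(\gamma-1)/2}$ be the sound speed. By \eqref{delta}, $\rho_\infty^{1/\gamma}=\rho_\infty\delta^{-2}$, and so
\begin{equation}\label{rhoa}
c=\delta a\quad\Longleftrightarrow\quad\rho=\rho_\infty\delta^{-2}(a^2/\gamma)^{\frac1{\gamma-1}}\qquad(a>0).
\end{equation}

\begin{lemma}\label{shock}
There are constants $\delta_0\le1\le K$ with the following property. For $0<\delta\le\delta_0$ there exist $U,A\in C^1([\kappa_1,\kappa_2])$ with
\begin{equation}\label{UA}
|U|+|U'|\le K\delta,\qquad K^{-1}\le A\le K,\qquad |A'|\le K,
\end{equation}
such that the state $v=\sigma+\delta U(\sigma)$, $c=\delta A(\sigma)$ satisfies \eqref{RH} when $s'=\sigma$.
\end{lemma}

\begin{proof}
Put $\rho=\rho_\infty\delta^{-2}q$, so that $\rho^\gamma=\rho_\infty q^\gamma$. The first condition in \eqref{RH} says that $v=\sigma-\delta^2\sigma/q$. The second then reads $\rho_\infty\sigma v=\rho^\gamma-\rho_\infty^\gamma$, that is,
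\[
G(q,\sigma):=q^\gamma-\sigma^2+\delta^2\sigma^2/q-\delta^{2\gamma}=0 .
\]
Let $q_1=(\kappa_1^2/2)^{1/\gamma}$ and $q_2=(2\kappa_2^2)^{1/\gamma}$. As $\delta\to0$, the function $G$ tends to $q^\gamma-\sigma^2$ in $C^1([q_1,q_2]\times[\kappa_1,\kappa_2])$. For small $\delta$ we therefore have, on this rectangle,
\[
G(q_1,\sigma)<0<G(q_2,\sigma),\qquad G_q\ge\tfrac12\gamma q_1^{\gamma-1},\qquad |G_\sigma|\le3\kappa_2 .
\]
So $G$ has a unique root $q=Q(\sigma)\in(q_1,q_2)$. It is $C^1$ in $\sigma$, and $|Q'|$ is bounded by a constant. The entropy condition holds once $\delta^2<q_1$. Take $U=-\delta\sigma/Q$ and $A=\sqrt\gamma\,Q^{(\gamma-1)/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $0<\eta\le\min\{\delta_0,1/(4K^2)\}$. We will fix $\eta$ in Step 3; the constants found before then do not depend on it. Put
\[
\epsilon_0=\min\big\{\eta^{\frac{2\gamma}{\gamma-1}},\ \eta\kappa_1/\kappa_2\big\}.
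\]
Since $s(t)\le\kappa_2t$, the hypotheses \eqref{hyp} give
\begin{equation}\label{eta}
\theta:=\delta/\eta\le1,\qquad |ss''/s'|\le\eta .
\end{equation}

\textbf{Step 1:} (Change of variables). For $C^1$ functions with $\rho>0$, system \eqref{euler} is equivalent to
\begin{equation}\label{riemann}
\big(\partial_t+(v\pm c)\partial_r\big)w_\pm=\mp\frac{2cv}{r},\qquad w_\pm=v\pm\frac{2c}{\gamma-1}.
\end{equation}
Define coordinates $(x,z)$ by
\begin{equation}\label{coords}
s(t)=e^{\theta z},\qquad r=(1-\delta\theta x)\,s(t).
\end{equation}
The map $t\mapsto z$ is a $C^2$ diffeomorphism of $\R^+$ onto $\R$, and $\mathsf S$ becomes the line $x=0$. The shock speed $\sigma(z):=s'(t)$ is a $C^1$ function of $z$, and by \eqref{eta}
\begin{equation}\label{sigma}
|\sigma'(z)|=\theta\,|ss''/s'|\le\delta .
\end{equation}

Take $W_\pm=w_\pm/\delta$ as the unknowns. Then $v=\sigma+\delta u$ and $c=\delta a$, where
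\begin{equation}\label{ua}
u=\frac{W_++W_-}{2}-\frac{\sigma(z)}{\delta},\qquad a=\frac{\gamma-1}{4}(W_+-W_-).
\end{equation}
From \eqref{coords} we have $\theta s\,\partial_t=\sigma\partial_z+\delta^{-1}\sigma(1-\delta\theta x)\partial_x$ and $\theta s\,\partial_r=-\delta^{-1}\partial_x$. Therefore
\[
\theta s\,\big(\partial_t+(v\pm c)\partial_r\big)=\sigma\,\partial_z-D_\pm\,\partial_x,\qquad D_\pm:=u\pm a+\theta\sigma x .
\]
Where $D_\pm\neq0$, the equations \eqref{riemann} thus take the form \eqref{cauchy}, with
\begin{equation}\label{coeff}
\Lambda_\pm=-\frac{\sigma}{D_\pm},\qquad
F_\pm=\pm\frac{2\theta a\,(\sigma+\delta u)}{(1-\delta\theta x)\,D_\pm}.
\end{equation}
By Lemma \ref{shock}, the shock conditions \eqref{RH} hold if $W(0,z)=\overline W(z)$, where
\[
\overline W_\pm=\frac{\sigma}{\delta}+U(\sigma)\pm\frac{2A(\sigma)}{\gamma-1},\qquad\sigma=\sigma(z).
\]

\textbf{Step 2:} (The flow in a layer). We check the hypotheses of Lemma \ref{local} with $\mu=1/\big(4K(\gamma+\kappa_2)\big)$. By \eqref{UA} and \eqref{sigma}, $|\overline W'|$ is bounded by a constant.

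On $\mathcal T$ we have $|u-U(\sigma)|\le\mu$ and $|a-A(\sigma)|\le\frac{\gamma-1}2\mu$. Since $\delta\le\eta\le1/(4K^2)$, it follows that
\[
a-|u|-\theta\sigma x\ \ge\ \frac1K-K\delta-(\gamma+\kappa_2)\mu\ \ge\ \frac1{2K}.
\]
Consequently, on $\mathcal T$,
\begin{equation}\label{lower}
a\ge\frac1{2K},\qquad |D_\pm|\ge\frac1{2K},\qquad 1-\delta\theta x\ge\frac12 .
\end{equation}
The coefficients \eqref{coeff} are fixed rational functions of $x,u,a,\sigma,\theta,\delta$. On $\mathcal T$ these six quantities are bounded by constants, and by \eqref{lower} the denominators stay away from zero. By \eqref{sigma} and \eqref{ua}, the derivatives of $u,a,\sigma$ with respect to $z,W_+,W_-$ are also bounded by constants. The chain rule shows that the hypotheses of Lemma \ref{local} hold with a constant $M$.

The lemma gives a $C^1$ solution on $[0,h]\times\R$, where \emph{$h$ depends only on $\gamma,\kappa_1,\kappa_2$}. In the original variables, this is a $C^1$ solution $(\rho,v)$ of \eqref{euler} and \eqref{RH} on the layer
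\[
\Omega^\sharp=\{(r,t):\ r_*(t)\le r\le s(t),\ t>0\},\qquad r_*=(1-\delta\theta h)\,s>0 .
\]
By \eqref{rhoa} and \eqref{lower}, it satisfies
\begin{equation}\label{dense}
\rho\ge q_*\,\rho_\infty\delta^{-2},\qquad q_*:=(4\gamma K^2)^{-\frac1{\gamma-1}} .
\end{equation}

\textbf{Step 3:} (The piston). Now fix $\eta=\min\{\delta_0,\ 1/(4K^2),\ q_*h/2\}$. This also fixes $\epsilon_0$. On $\Omega^\sharp$ define the mass function
\[
m(r,t)=\frac{\rho_\infty s(t)^3}{3}-\int_r^{s(t)}y^2\rho(y,t)\,\dif y .
\]
The first equation of \eqref{euler} is $(r^2\rho)_t+(r^2\rho v)_r=0$. Together with the first condition of \eqref{RH}, it gives
\[
m_r=r^2\rho>0,\qquad
m_t=s^2\big(\rho_\infty s'-\rho s'+\rho v\big)\big|_{\mathsf S}-r^2\rho v=-r^2\rho v .
\]
In particular $m\in C^2(\Omega^\sharp)$.

On the shock, $m>0$. On the inner edge of the layer, we use \eqref{dense} and $s^3-r_*^3\ge s^2(s-r_*)=\delta\theta h\,s^3$ to obtain
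\[
3\,m(r_*(t),t)\le\rho_\infty s^3\Big(1-\frac{q_*\theta h}{\delta}\Big)=\rho_\infty s^3\Big(1-\frac{q_*h}{\eta}\Big)<0 .
\]
So for every $t>0$ there is exactly one $b(t)\in(r_*(t),s(t))$ with $m(b(t),t)=0$. By the implicit function theorem, $b\in C^2(\R^+)$ and
\[
b'(t)=-\frac{m_t}{m_r}(b(t),t)=v(b(t),t),
\]
which is \eqref{piston}. Since $0<b<s$, the piston starts at the origin. The restriction of $(\rho,v)$ to $\{b(t)\le r\le s(t)\}$ is the required solution. \qed

\begin{remark}
The identity $m(b(t),t)=0$ and \eqref{dense} give $s-b\le\delta^2s/q_*$. The bound on $u$ gives $|b'-s'|\le C\delta$ with a constant $C$. Thus the piston speed follows the shock speed through its whole range. For example, with $\kappa_1=1$ and $\kappa_2=3$, the theorem applies to $s'(t)=2+\sin(\epsilon_0\log t)$, which has no limit as $t\to0$ or as $t\to\infty$.
\end{remark}

\begin{remark}
If (A2) holds, our solution is self-similar near the origin, as in \cite{HLZ}. Indeed, $\sigma$ is then constant on a half-line $z\le z_0$. Backward characteristics do not leave the set $\{z\le z_0-Mx\}$. By \eqref{rep0} and induction, every iterate $W^n$ is independent of $z$ on this set, and hence so is $W$. For small $t$, the functions $\rho$, $v$ and $m/s^3$ therefore depend only on $r/t$, and $b$ is linear. In particular, $b$ is then $C^2$ up to $t=0$.
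\end{remark}

\end{document}
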